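\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\I}{\mathbf{I}^{\mu}}
\newcommand{\W}{\mathbf{W}^{\mu}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tail}{\operatorname{Tail}}

\title{Universal Riesz Potential Estimates for Mixed Local and Nonlocal Measure Data Problems for All $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

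\begin{document}
\maketitle

\begin{abstract}
We prove universal potential estimates for mixed local and nonlocal equations of $p$-Laplace type with measure data, for all $1<p<\infty$ and $0<s<1$. The gradient and its oscillation are bounded by linear Riesz potentials, and the tail enters with its scale-invariant weight. The nonlocal term needs only an upper bound. For the pointwise gradient estimate, the coefficient of the local term needs only Dini mean oscillation at the point considered. For the $p$-Laplacian with a coefficient this oscillation may be measured in $L^1$, which appears to be new even for local equations. The nonlocal term allows gradient H\"older exponents up to and including $p(1-s)$, and an explicit solution shows that this threshold is sharp.
\end{abstract}

\section{Introduction}

Operators such as $-\Delta+(-\Delta)^s$ generate processes that both diffuse and jump. The regularity theory of their nonlinear counterparts was developed in \cite{GK22,DM24}. We study the equation
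\begin{equation}\label{eq}
-\dv\A(x,Du)-\mathcal L_\Phi u=\mu\quad\text{in }\Omega,\qquad
-\mathcal L_\Phi u(x)=\mathrm{P.V.}\int_{\R^n}\Phi(u(x)-u(y))K(x,y)\,dy,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, and $\mu$ is a finite signed Borel measure on $\R^n$. Throughout, $1<p<\infty$ and $0<s<1$. The Carath\'eodory field $\A(x,z)$ is $C^1$ in $z\neq0$ and satisfies
\begin{equation}\label{hypA}
|\A(x,z)||z|+|\partial_z\A(x,z)||z|^2\le\Lambda|z|^p,\qquad
\partial_z\A(x,z)\xi\cdot\xi\ge\Lambda^{-1}|z|^{p-2}|\xi|^2 .
\end{equation}
The function $\Phi$ is continuous, $K$ is measurable, and we assume only that
\begin{equation}\label{hypK}
|\Phi(t)|\le\Lambda|t|^{p-1},\qquad |K(x,y)|\le\Lambda|x-y|^{-n-sp}.
\end{equation}
In particular $K$ may vanish, change sign or be nonsymmetric. We put
\[
\beta:=p(1-s),\qquad q_0:=\max\{1,p-1\},\qquad q_1:=\min\{1,p-1\},
\]
and we call $n,p,s,\Lambda,\operatorname{diam}\Omega$ the \emph{data}.

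Nonlinear potential theory bounds solutions by the truncated Wolff and Riesz potentials
\[
\W_{\gamma,p}(x,R)=\int_0^R\Big[\frac{|\mu|(B_\rho(x))}{\rho^{n-\gamma p}}\Big]^{\frac1{p-1}}\frac{d\rho}\rho,\qquad
\I_\gamma(x,R)=\int_0^R\frac{|\mu|(B_\rho(x))}{\rho^{n-\gamma}}\frac{d\rho}\rho .
\]
For local equations, the Wolff bound for $u$ is due to Kilpel\"ainen and Mal\'y \cite{KiMa}. Gradient bounds were found in \cite{Min,DuMi,KM13}, and extended to $p\le2-\frac1n$ in \cite{DZ,NP1}. Kuusi and Mingione \cite{KM12} introduced the universal estimates, which control oscillations as well as size; see also \cite{KM14,NP2}, and \cite{DKM} for recent second order estimates.

For linear equations, Dong and Kim \cite{DK} showed that the gradient is continuous if the $L^1$ mean oscillation of the coefficients satisfies a Dini condition. The nonlinear results known to us need more. The papers \cite{KM12,NP2,XZ} use Dini conditions on the $L^2$ mean oscillation or on a power of it, and \cite{HLO,LO} use the $L^q$ mean oscillation with $q>2$. The $L^1$ case is left open in \cite{XZ,LO}.

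The results for the mixed equation assume $p>2-\frac1n$ and two-sided bounds on $\Phi$ and $K$. Byun and Song \cite{BS} proved the Wolff bound for $u$. For $\A$ independent of $x$, Chlebicka, Song, Youn and Zatorska-Goldstein \cite{CSYZ} proved that
\begin{equation}\label{old}
|Du(x)|^{p-1}\le C\,\I_1(x,R)+C\Big(\fint_{B_R(x)}|Du|^{q_0}\Big)^{\frac{p-1}{q_0}}
+CR^{\tau}\int_{\R^n\setminus B_R(x)}\frac{|u(y)-(u)_{B_R(x)}|^{p-1}}{|y-x|^{n+sp}}\,dy
\end{equation}
for every $\tau<1$ and small $R$. They point out that their method does not reach the scale-invariant value $\tau=1$. The closest work to ours is that of Ma, Xiong and Zhang \cite{MXZ}, who obtained universal estimates for \eqref{eq} with coefficients. Their gradient estimates again lose a power of $R$ in the tail, and their gradient H\"older exponents stay below $(1-s)/q_0$. For $p>2$ they use Wolff potentials, and they impose the Dini condition on the power $2/p$ of the mean oscillation.

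We remove these restrictions. To state the results, let $\mathcal L^{p-1}_{sp}(\R^n)$ be the space of measurable $f$ with $\int|f|^{p-1}(1+|y|^{n+sp})^{-1}dy<\infty$.

\begin{definition}
A function $u\in W^{1,p}_{\rm loc}(\Omega)\cap\mathcal L^{p-1}_{sp}(\R^n)$ is a \emph{weak solution} of \eqref{eq} if, for all $\varphi\in C_0^\infty(\Omega)$,
\[
\int_\Omega\A(x,Du)\cdot D\varphi\,dx+\int_{\R^n}\!\int_{\R^n}\Phi(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\,dx\,dy=\int_\Omega\varphi\,d\mu .
\]
A function $u$ is an \emph{approximable solution} if it is the limit in $\mathcal L^{p-1}_{sp}(\R^n)$ of weak solutions $u_i$ with right-hand sides $\mu_i\rightharpoonup\mu$ such that $\limsup_i|\mu_i|(B)\le|\mu|(\overline B)$ for every ball $B\Subset\Omega$.
\end{definition}

Weak solutions are approximable, and so are the SOLA of \cite{BS,CSYZ}. The solution enters the right-hand sides of our estimates only through
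\[
\E(x_0,R):=\inf_{c\in\R}\Big[\Big(\fint_{B_R(x_0)}|u-c|^{p-1}\Big)^{\frac1{p-1}}+\Tail(u-c;x_0,R)\Big],
\]
where
\[
\Tail(f;x_0,R):=\Big(R^p\int_{\R^n\setminus B_R(x_0)}\frac{|f(y)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\Big)^{\frac1{p-1}}.
\]
The exponents $\alpha_m$ and $\alpha_M$ below depend only on $n,p,\Lambda$. They are the H\"older exponents of solutions and of their gradients for homogeneous \emph{local} equations; see Lemmas \ref{DG} and \ref{C1a}.

In Theorems \ref{T1}, \ref{T2}--\ref{T4} and \ref{T6}, \emph{$u$ is an approximable solution of \eqref{eq} under \eqref{hypA}--\eqref{hypK}, and $B_R(x_0)\subset\Omega$}. Values of $u$ are taken at points of approximate continuity. We begin with measurable coefficients.

\begin{theorem}\label{T1}
Let $0\le\alpha\le\tilde\alpha<\alpha_m$. There is $C=C(\text{data},\tilde\alpha)$ such that, for $x,y\in B_{R/2}(x_0)$,
\[
|u(x)-u(y)|\le C\,\E(x_0,R)\Big(\frac{|x-y|}R\Big)^\alpha
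+C\Big[\W_{1-\frac{\alpha(p-1)}p,p}(x,R)+\W_{1-\frac{\alpha(p-1)}p,p}(y,R)\Big]|x-y|^\alpha .
\]
\end{theorem}

Larger exponents require control of the mean oscillation of $\A$.

\begin{definition}\label{omega}
For $B_r(x)\subset\Omega$ let $\bar\A(z)=\fint_{B_r(x)}\A(y,z)\,dy$, and put
\[
\omega_2(x,r)=\sup_{z\ne0}\Big(\fint_{B_r(x)}\frac{|\A(y,z)-\bar\A(z)|^2}{|z|^{2(p-1)}}\,dy\Big)^{\frac12},\qquad
\omega_1(x,r)=\fint_{B_r(x)}\sup_{z\neq0}\frac{|\A(y,z)-\bar\A(z)|}{|z|^{p-1}}\,dy .
\]
In general $\omega$ stands for $\omega_2$. If in addition
\begin{equation}\label{smooth}
|\partial_z\A(x,z')-\partial_z\A(x,z)|\le\Lambda|z|^{p-3}|z'-z|\quad\text{whenever }|z'-z|\le|z|/2,
\end{equation}
then $\omega$ may stand for $\omega_1$ instead.
\end{definition}

The model field $\A=\gamma(x)|z|^{p-2}z$ satisfies \eqref{smooth}, and for it $\omega_1(x,r)=\fint_{B_r(x)}|\gamma-(\gamma)_{B_r(x)}|$. The next theorem covers both small BMO coefficients ($\tilde\alpha<1$) and Dini mean oscillation ($\tilde\alpha=1$).

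\begin{theorem}\label{T2}
There is $\delta_*=\delta_*(\text{data})>0$ with the following property. Let $0<\alpha\le\tilde\alpha\le1$ and $x,y\in B_{R/2}(x_0)$, and suppose that
\begin{equation}\label{bmo}
\int_\rho^\tau\omega(\xi,r)\frac{dr}r\le C_\omega+\delta_*(1-\tilde\alpha)\log\frac\tau\rho\qquad\text{for }\xi\in\{x,y\},\ 0<\rho<\tau\le R/2 .
\end{equation}
Then, with $C=C(\text{data},C_\omega)$,
\[
|u(x)-u(y)|\le\frac C\alpha\,\E(x_0,R)\Big(\frac{|x-y|}R\Big)^\alpha
+\frac C\alpha\Big[\I_{p-\alpha(p-1)}(x,R)+\I_{p-\alpha(p-1)}(y,R)\Big]^{\frac1{p-1}}|x-y|^\alpha .
\]
\end{theorem}

We say that $u$ is \emph{differentiable at $x$}, with gradient $Du(x)$, if for some $c\in\R$
\[
\fint_{B_\rho(x)}|u(y)-c-Du(x)\cdot(y-x)|^{p-1}dy=o(\rho^{p-1})\quad\text{as }\rho\to0 .
\]
Then $Du(x)$ is the approximate gradient, which agrees a.e.\ with the weak gradient if $u\in W^{1,1}_{\rm loc}$. Our main results are the following two theorems.

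\begin{theorem}\label{T3}
Let $x\in B_{R/2}(x_0)$ satisfy $\int_0^{R/2}\omega(x,r)\frac{dr}r\le C_\omega$ and $\I_1(x,R)<\infty$. Then $u$ is differentiable at $x$ and, with $C=C(\text{data},C_\omega)$,
\[
|Du(x)|\le C\big[\I_1(x,R)\big]^{\frac1{p-1}}+C\,\frac{\E(x_0,R)}R .
\]
If $\int_0^r\omega(x,\rho)\frac{d\rho}\rho+\I_1(x,r)\to0$ as $r\to0$, uniformly for $x\in B_{R/2}(x_0)$, then $Du$ is continuous in $B_{R/2}(x_0)$.
\end{theorem}

\begin{theorem}\label{T4}
Let $0\le\alpha\le\tilde\alpha$, where
\begin{equation}\label{range}
\tilde\alpha<\min\{\alpha_M,1/q_0\}\qquad\text{and}\qquad\tilde\alpha\le p(1-s).
\end{equation}
Let $x,y\in B_{R/2}(x_0)$, and suppose that $\int_0^r\omega(\xi,\rho)\frac{d\rho}\rho\le C_\omega r^{\tilde\alpha}$ for $\xi\in\{x,y\}$ and $r\le R/2$. Then, with $C=C(\text{data},\tilde\alpha,C_\omega)$,
\[
|Du(x)-Du(y)|\le C\Big\{\frac{\E(x_0,R)}R+\Big[R^{\alpha q_0}\big(\I_{1-\alpha q_0}(x,R)+\I_{1-\alpha q_0}(y,R)\big)\Big]^{\frac1{p-1}}\Big\}\Big(\frac{|x-y|}R\Big)^\alpha
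\]
whenever the right-hand side is finite.
\end{theorem}

In \eqref{range}, the exponent $\alpha_M$ comes from the local homogeneous equation, and $\tilde\alpha<1/q_0$ says that the potentials have positive order. The remaining condition is the only one involving $s$, and it cannot be relaxed.

\begin{theorem}\label{T5}
Let $p(1-s)<1$, $\A(z)=|z|^{p-2}z$, $\Phi(t)=|t|^{p-2}t$ and $\Lambda_0>1$. There are a symmetric measurable kernel with $1\le K(x,y)|x-y|^{n+sp}\le\Lambda_0$ and a weak solution of \eqref{eq} in $B_1$, with $\mu=0$, whose gradient is not of class $C^{0,\alpha}$ near $0$ for any $\alpha>p(1-s)$.
\end{theorem}

\begin{remark}
For Sobolev solutions, H\"older's and Poincar\'e's inequalities give
\[
\E(x_0,R)\le C\min\Big\{\Big(\fint_{B_R}|u|^{q_0}\Big)^{\frac1{q_0}},\,R\Big(\fint_{B_R}|Du|^{q_0}\Big)^{\frac1{q_0}}\Big\}+\Tail(u-(u)_{B_R};x_0,R).
\]
So Theorem \ref{T3} gives \eqref{old} with $\tau=1$. The proofs use the potentials only up to radius $R/2$. For $p\ge2$ we have $[\I_\gamma(x,R/2)]^{1/(p-1)}\le C\,\W_{\gamma/p,p}(x,R)$, while for $p\le2$ the roles of the two potentials are reversed. Thus Theorem \ref{T1} for small $\alpha$, Theorem \ref{T2} for the other $\alpha$, and Theorem \ref{T4} strengthen \cite[Theorems 1.2, 1.6--1.8]{MXZ}.

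Some Dini condition is needed in Theorem \ref{T3} even for linear local equations \cite{JMV}. We do not know whether $\omega_1$ can be used without \eqref{smooth}. We make no attempt to compute $\alpha_M$, and we do not discuss existence of solutions.
\end{remark}

Theorems \ref{T2}--\ref{T4} rest on an iteration that requires nothing of $\omega$. It also gives the following bound, which plays the part of the maximal function estimates in \cite{KM12,MXZ}.

\begin{theorem}\label{T6}
There are $c_*$ and $C$, depending only on the data, such that for $0<\rho\le R$
\[
\Big[\frac{\E(x_0,\rho)}\rho\Big]^{p-1}\le C\,\mathcal D(\rho,R)\Big[\frac{\E(x_0,R)}R\Big]^{p-1}+C\int_\rho^R\mathcal D(\rho,\tau)\frac{|\mu|(B_\tau(x_0))}{\tau^{n-1}}\frac{d\tau}\tau ,
\]
where $\mathcal D(\rho,\tau)=\exp\big(c_*\int_\rho^\tau\omega(x_0,r)\frac{dr}r\big)$.
\end{theorem}

We approximate $u$ by affine functions, in the manner of Caffarelli \cite{Caf}, and measure the error with the shifted N-functions of Diening and Ettwein \cite{DE}. The measure, the coefficient and the nonlocal term are compared with the excess of the flux, which makes the iteration linear in all three. The flux was used in this way in \cite{KM13,AKM}, and qualitative approximation by homogeneous solutions in \cite{KM18}. The nonlocal term is treated as being of lower order, as in \cite{DM24}, and the truncation technique goes back to \cite{BG}. The main new steps are Lemma \ref{level}, which absorbs the nonlocal term below the energy level without using its sign, and the second part of Lemma \ref{approx}, which handles $\omega_1$. The latter uses that linearization errors are quadratic, as in the square-Dini theory of \cite{MM}.

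Section \ref{S2} collects auxiliary results. Section \ref{S3} contains the comparison estimates and the resulting one-step decay. Section \ref{S4} iterates this decay and proves Theorem \ref{T6}. The other theorems are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

Constants $C$ depend only on the data unless we say otherwise, and $X\approx Y$ means $C^{-1}Y\le X\le CY$. We write $T_k\tau=\max\{-k,\min\{\tau,k\}\}$, $n'=n/(n-1)$ and $P=1+q_0$.

\subsection{Auxiliary results}

For $\lambda,\tau\ge0$ let $g_\lambda(\tau)=(\lambda+\tau)^{p-2}\tau$, with $g_0(0)=0$, and let $V(z)=|z|^{p-2}z$. The function $g_\lambda$ is strictly increasing, and
\begin{gather}
\kappa^{q_1}g_\lambda(\tau)\le g_\lambda(\kappa\tau)\le\kappa^{q_0}g_\lambda(\tau)\quad(\kappa\ge1),\qquad
\lambda^{p-1}+g_\lambda(\tau)\approx(\lambda+\tau)^{p-1},\label{g1}\\
|V(z')-V(z)|\approx g_{|z|}(|z'-z|),\qquad g_{|z'|}(\tau)\approx g_{|z|}(\tau)\quad\text{if }|z'-z|\le N\tau,\label{g2}
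\end{gather}
where the last constant depends also on $N$. As is well known, \eqref{hypA} implies
\begin{equation}\label{mono}
\begin{gathered}
|\A(x,z')-\A(x,z)|\le Cg_{|z|}(|z'-z|),\\
(\A(x,z')-\A(x,z))\cdot(z'-z)\ge C^{-1}g_{|z|}(|z'-z|)\,|z'-z| .
\end{gathered}
\end{equation}

Now fix $\lambda\ge0$ and put $g(\tau)=g_\lambda(\tau)/g_\lambda(1)$ and $G(\tau)=\tau g(\tau)$. \emph{No constant below depends on $\lambda$.} The function $G$ is convex, $G'\le Pg$, and $g(\tau)\ge\tau^{q_1}$ for $\tau\ge1$. Since $g$ is increasing,
\begin{equation}\label{young}
g(\tau)\varsigma\le G(\tau)+G(\varsigma),\qquad\text{that is,}\qquad g(\tau)\le G(\tau)/\varsigma+g(\varsigma)\quad(\varsigma>0).
\end{equation}
By \eqref{g1}, either term of $G(\tau)+G(\varsigma)$ can be given a factor $\epsilon$ at the price of a factor $C_\epsilon$ in the other. For $B$ a ball or $\R^n$, and $h\ne0$, Jensen's inequality on segments gives
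\begin{equation}\label{jensen}
\int_{B\cap(B-h)}G\Big(\frac{|\phi(x+h)-\phi(x)|}{|h|}\Big)dx\le\int_BG(|D\phi|)\,dx .
\end{equation}

\begin{lemma}\label{fY}
If $0\le f\le L(1+\lambda)$, $\tau\ge0$ and $\epsilon\in(0,1)$, then $f\tau\le\epsilon G(\tau)+C(p,L,\epsilon)(f+f^2)$.
\end{lemma}
\begin{proof}
This is clear for $\tau\le1$. For $\tau\ge N(1+\lambda)$ we have $g(\tau)\ge\frac12N^{q_1}(1+\lambda)\ge f/\epsilon$ if $N=N(p,L,\epsilon)$ is large. For $1\le\tau\le N(1+\lambda)$ we have $G(\tau)\ge\tau^2/(N+1)$, and Cauchy's inequality applies.
\end{proof}

For $w\in W^{1,p}(B_1)$, $\rho\in[\frac12,1]$ and $l\ge1$ we use the notation
\[
\Sigma_l=\{l\le|w|<2l\},\qquad e_\rho(l)=\frac1l\int_{B_\rho\cap\Sigma_l}G(|Dw|),\qquad b_\rho(l)=g(l)\,|B_\rho\cap\{|w|\ge l\}| .
\]

\begin{lemma}\label{layer}
Let $\epsilon_0=q_1/(n-1)$. For all $l,\kappa\ge1$,
\[
b_\rho(2l)\le Cl^{-\epsilon_0}\big(e_\rho(l)+b_\rho(l)\big)^{n'},\qquad
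\int_{B_\rho\cap\Sigma_l}g(|Dw|)\le\frac{e_\rho(l)}\kappa+\kappa^{q_0}b_\rho(l).
\]
\end{lemma}
\begin{proof}
Let $Z=|T_{2l}w-T_lw|$. By \eqref{young}, $|DG(Z)|\le P\,(G(Z)+G(|DZ|))$. The embedding $W^{1,1}(B_\rho)\subset L^{n'}(B_\rho)$ therefore gives
$G(l)|B_\rho\cap\{|w|\ge2l\}|^{1/n'}\le Cl(e_\rho(l)+b_\rho(l))$. Since $g(l)\ge l^{q_1}$, the first inequality follows. The second is \eqref{young} with $\varsigma=\kappa l$.
\end{proof}

\begin{lemma}[{\cite[Lemma 6.1]{Giu}}]\label{iter}
If $S\ge0$ is bounded on $[\rho_0,\rho_1]$ and $S(\rho)\le\frac12S(\sigma)+L(\sigma-\rho)^{-N}$ for $\rho_0\le\rho<\sigma\le\rho_1$, then $S(\rho_0)\le C(N)L(\rho_1-\rho_0)^{-N}$.
\end{lemma}

\subsection{Regularity for homogeneous equations}

\begin{lemma}[{\cite[Chapter 7]{Giu}}]\label{DG}
There are $\alpha_m\in(0,1)$ and $C$, depending only on $n,p,\Lambda$, such that every solution $v\in W^{1,p}(B_r)$ of $\dv\A(x,Dv)=0$, with $\A$ as in \eqref{hypA}, satisfies
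$r^{\alpha_m}[v]_{C^{0,\alpha_m}(B_{r/2})}\le Cr(\fint_{B_r}|Dv|^p)^{1/p}$.
\end{lemma}

\begin{lemma}\label{C1a}
There are $\alpha_M\in(0,1)$ and $C$, depending only on $n,p,\Lambda$, with the following property. If $\A$ satisfies \eqref{hypA} and is independent of $x$, and $v\in W^{1,p}(B_r)$ solves $\dv\A(Dv)=0$, then for every $z\in\R^n$
\[
\sup_{B_{r/2}}|Dv-z|+r^{\alpha_M}[Dv]_{C^{0,\alpha_M}(B_{r/2})}\le C\fint_{B_r}|Dv-z| .
\]
\end{lemma}

This follows from the excess decay estimate \cite[Theorem 2.1]{DZ} and Campanato's theorem. The exponent may be taken to be that of \cite[Lemma 2.10]{MXZ}, since the usual interpolation argument \cite[Remark 6.12]{Giu} lowers the power in the mean on the right.

\begin{lemma}\label{gehring}
Let $v\in W^{1,p}(B_{1/2})$ solve $\dv\ba(x,Dv)=0$, where $|\ba(x,\xi)|\le Lg(|\xi|)$ and $\ba(x,\xi)\cdot\xi\ge L^{-1}G(|\xi|)$. Then
$\|G(|Dv|)\|_{L^{1+\epsilon}(B_{1/4})}\le C\int_{B_{1/2}}G(|Dv|)$, with $\epsilon>0$ and $C$ depending only on $n,p,L$.
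\end{lemma}
\begin{proof}
Test with $\eta^P(v-(v)_{B_{2\rho}})$, where $\eta$ is a cut-off function and $B_{2\rho}\subset B_{1/2}$ is any ball. This gives
\[
\fint_{B_\rho}G(|Dv|)\le C\fint_{B_{2\rho}}G\Big(\frac{|v-(v)_{B_{2\rho}}|}\rho\Big)\le C\Big(\fint_{B_{2\rho}}G(|Dv|)^\vartheta\Big)^{1/\vartheta}.
\]
The last step is the Sobolev--Poincar\'e inequality \cite[Theorem 7]{DE}, in which $\vartheta\in(0,1)$ and $C$ depend only on $n$ and the exponents in \eqref{g1}. Gehring's lemma concludes.
\end{proof}

\section{Comparison estimates and applications}\label{S3}

In this section $B_r=B_r(x_0)\Subset\Omega$, $\ell(x)=c+z\cdot(x-x_0)$ is affine, and $t>0$ is such that
\begin{equation}\label{flat}
\fint_{B_r}g_{|z|}\Big(\frac{|u-\ell|}r\Big)\le g_{|z|}(t)=:E .
\end{equation}
By \eqref{g1} this implies
\begin{equation}\label{size}
\fint_{B_r}|u-c|^{p-1}\le Cr^{p-1}(|z|+t)^{p-1}.
\end{equation}
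We abbreviate
\[
\T(c;r)=\Big[\frac{\Tail(u-c;x_0,r)}r\Big]^{p-1}=r\int_{\R^n\setminus B_r}\frac{|u(y)-c|^{p-1}}{|y-x_0|^{n+sp}}\,dy .
\]
Let $\theta\in(0,1)$ and $|c'-c|\le Nrt$. Splitting the integral at $\partial B_r$ and using \eqref{size}, we get
\begin{equation}\label{tail}
\T(c';\theta r)\le2^p\theta\,\T(c;r)+C_{\theta,N}\,r^\beta(|z|+t)^{p-1}.
\end{equation}
Until Subsection \ref{S34}, $u$ is a weak solution.

\subsection{The normalized equation}

Let $\lambda=|z|/t$, so that $g(\tau)=g_{|z|}(t\tau)/E$ and $(|z|+t)^{p-1}=(1+\lambda)E$. Let $\bar\A$ be the mean of $\A$ over $B_r$. For $x$ in the unit ball $B_1=B_1(0)$ put $X=x_0+rx$ and
\[
w(x)=\frac{(u-\ell)(X)}{rt},\qquad
\ba(x,\xi)=\frac{\A(X,z+t\xi)-\A(X,z)}E,\qquad
F(x)=\frac{\A(X,z)-\bar\A(z)}E ,
\]
and let $\bar\ba(\xi)=\fint_{B_1}\ba(x,\xi)\,dx$. Then $w\in W^{1,p}(B_1)$, $\fint_{B_1}g(|w|)\le1$ and $|F|\le2\Lambda(1+\lambda)$. By \eqref{mono},
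\begin{equation}\label{a1}
|\ba(x,\xi)|\le Cg(|\xi|),\qquad\ba(x,\xi)\cdot\xi\ge C^{-1}G(|\xi|).
\end{equation}
If $|\xi|,|\xi'|\le N$, the ratio $(|z/t+\xi|+|\xi'-\xi|)/(1+\lambda)$ lies between $C_N^{-1}|\xi'-\xi|$ and $C_N$. So for such $\xi,\xi'$, \eqref{mono} also gives
\begin{equation}\label{a2}
|\ba(x,\xi')-\ba(x,\xi)|\le C_N|\xi'-\xi|^{q_1},\qquad
(\ba(x,\xi')-\ba(x,\xi))\cdot(\xi'-\xi)\ge C_N^{-1}|\xi'-\xi|^{P}.
\end{equation}
The field $\bar\ba$ has the same properties. We measure the perturbation by
\[
d:=\frac{r^{1-n}|\mu|(B_r)+\T(c;r)}E+r^\beta(1+\lambda)+\|F\|_{L^1(B_1)},
\]
and we write $Q_\phi(x,y)=|\phi(x)-\phi(y)|/|x-y|$ and $d\nu=|x-y|^{\beta-n}dx\,dy$.

\begin{lemma}\label{local}
Let $d\le1$ and $f=|F|+Cd$, with $C$ large. For every bounded $\phi\in W^{1,p}_0(B_{3/4})$,
\begin{equation}\label{H}
\Big|\int\ba(x,Dw)\cdot D\phi\Big|\le Cd\|\phi\|_\infty+\int f|D\phi|+Cd\iint_{B_1\times B_1}g(Q_w)Q_\phi\,d\nu .
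\end{equation}
\end{lemma}
\begin{proof}
Both integrals containing $w$ are continuous in $\phi$ for the $W^{1,p}$ norm. Also, $\phi$ is a limit of smooth functions with no larger supremum. So we may take $\phi\in C_0^\infty(B_{3/4})$. Test \eqref{eq} with $r\phi((\cdot-x_0)/r)$ and divide by $r^nE$. The local term becomes $\int(\ba(x,Dw)+F)\cdot D\phi$, and the measure contributes at most $d\|\phi\|_\infty$.

For $X,Y\in B_r$ we have $|u(X)-u(Y)|\le rt(\lambda+Q_w)|x-y|$. By \eqref{hypK} and \eqref{g1}, these pairs contribute at most
\[
Cr^\beta\iint_{B_1\times B_1}\frac{(\lambda+Q_w)^{p-1}}{(1+\lambda)^{p-2}}Q_\phi\,d\nu\le Cr^\beta\iint_{B_1\times B_1}\big(1+\lambda+g(Q_w)\big)Q_\phi\,d\nu .
\]
Here $\iint Q_\phi\,d\nu\le C\int|D\phi|$, because $\beta>0$. For $X\in B_{3r/4}$ and $Y\notin B_r$ we have $|X-Y|\ge|Y-x_0|/4$. By \eqref{size}, such pairs contribute at most
$CE^{-1}\big(r^\beta(|z|+t)^{p-1}+\T(c;r)\big)\|\phi\|_\infty\le Cd\|\phi\|_\infty$.
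\end{proof}

\subsection{Level set estimates}

Put
\[
U(x,y)=\max\{1,|w(x)|,|w(y)|\},\qquad J(\rho)=\iint_{B_\rho\times B_\rho}\frac{G(Q_w)}U\,d\nu .
\]
Note that $\iint_{B_1\times B_1}g(U)\,d\nu\le C$. For $k\ge1$ let $\psi_k=(T_{2k}-T_k)/k$ and $h_k=1-|\psi_k|$.

\begin{lemma}\label{level}
Suppose that $d\le1$ and $\|F\|_{L^2(B_1)}\le1$. Then $J(\frac23)\le C$. Moreover, there is $\epsilon_*=\epsilon_*(n,p)>0$ such that for all $k\ge1$
\begin{align}
\int_{B_{1/2}\cap\{|w|\ge k\}}\big(g(|w|)+g(|Dw|)\big)&\le C(k^{-1-\epsilon_*}+d),\label{L1}\\
\int_{B_{1/2}}G(|DT_kw|)&\le C(1+kd),\label{L2}\\
\int_{B_{1/2}\cap\Sigma_k}G(|Dw|)&\le C\big(k^{-\epsilon_*}+kd+\|F\|_{L^2}^2\big).\label{L3}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: a Caccioppoli inequality.} Each of $\psi=T_k/k,\ \psi_k,\ h_k$ satisfies
\begin{equation}\label{psi}
|\psi(w(x))-\psi(w(y))|\le12\,|w(x)-w(y)|/U(x,y).
\end{equation}
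It suffices to check this for $T_k/k$ with constant $4$. That is clear if $U\le2k$. If $U>2k$ and the left side is not zero, then $|w(x)-w(y)|\ge U-k\ge U/2$, and it is clear again.

Let $\frac12\le\rho<\sigma\le\frac34$. Let $\eta$ be Lipschitz, supported in $\overline B_{(\rho+\sigma)/2}$, with $|\eta|\le1$ and $|D\eta|\le4/(\sigma-\rho)$. On $B_\sigma\times B_\sigma$ we have $Q_{\eta\psi(w)}\le\|D\eta\|_\infty+12Q_w/U$ and $g(Q_w)\le G(Q_w)/U+g(U)$. At any other pair, either $Q_{\eta\psi(w)}=0$ or $|x-y|\ge(\sigma-\rho)/2$. In the latter case $g(Q_w)Q_{\eta\psi(w)}\le C(\sigma-\rho)^{-P}g(U)$. Hence
\begin{equation}\label{NL}
\iint_{B_1\times B_1}g(Q_w)Q_{\eta\psi(w)}\,d\nu\le C(\sigma-\rho)^{-P}(1+J(\sigma)).
\end{equation}
Now take $\eta\ge0$ with $\eta=1$ on $B_\rho$, and let $\psi=T_k/k$ or $\psi_k$, so that $0\le\psi'\le1/k$. Insert $\phi=\eta\psi(w)$ in \eqref{H}, and absorb $\int f\eta\psi'(w)|Dw|$ by Lemma \ref{fY}. We obtain
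\begin{equation}\label{cacc}
\int_{B_\rho}\psi'(w)G(|Dw|)\le\frac C{(\sigma-\rho)^P}\Big[\int_{B_\sigma}|\psi(w)|g(|Dw|)+d(1+J(\sigma))\Big]+\frac Ck\|F\|_{L^2}^2 .
\end{equation}

\emph{Step 2: a uniform bound.} Let
\[
S(\rho)=1+\sup_{k\ge1}\frac1k\int_{B_\rho}G(|DT_kw|),
\]
which is finite because $w\in W^{1,p}(B_1)$. Write $S=S(\sigma)$. Then $e_\sigma(l)\le2S$ and $b_\sigma(l)\le C$, so Lemma \ref{layer} gives $b_\sigma(2l)\le Cl^{-\epsilon_0}S^{n'}$. A geometric mean of the two bounds on $b_\sigma$ yields
\begin{equation}\label{b}
b_\sigma(l)\le CS^{1/2}l^{-\epsilon_1}\quad(l\ge1),\qquad\epsilon_1=\epsilon_0/(2n').
\end{equation}
Apply the second inequality of Lemma \ref{layer} with $\kappa=(S^{1/2}l^{\epsilon_1})^{1/P}$ and sum over $l=1,2,4,\dots$. On $\{|w|<1\}$ use \eqref{young} with $\varsigma=S^{1/(2P)}$. This gives
\[
\int_{B_\sigma}g(|Dw|)\le CS^{1-1/(2P)}.
\]

To estimate $J(\sigma)$, fix $0<|h|<2$ and $l\in\{1,2,4,\dots\}$. Let $j(l,h)$ be the integral of $G(Q_w)/U$, evaluated at $(x,x+h)$, over those $x\in B_\sigma\cap(B_\sigma-h)$ for which $l\le U<2l$. On this set $Q_w=Q_{T_{2l}w}$, so $j(l,h)\le2S$ by \eqref{jensen}. On the other hand $Q_w\le4l/|h|$ there, so \eqref{b} gives $j(l,h)\le C|h|^{-P}S^{1/2}l^{-\epsilon_1}$. With $\vartheta=\beta/(2P)\in(0,1)$ it follows that
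\[
j(l,h)\le CS^{1-\vartheta/2}|h|^{-\beta/2}l^{-\epsilon_1\vartheta}.
\]
Summing in $l$ and integrating against $|h|^{\beta-n}dh$, we find $J(\sigma)\le CS^{1-\vartheta/2}$.

Thus \eqref{cacc} with $\psi=T_k/k$ gives, for some $\epsilon\in(0,1)$ depending on the data,
\[
S(\rho)\le C(\sigma-\rho)^{-P}S(\sigma)^{1-\epsilon}\le\tfrac12S(\sigma)+C(\sigma-\rho)^{-P/\epsilon}.
\]
By Lemma \ref{iter}, $S(\frac23)\le C$. Hence $J(\frac23)+\int_{B_{2/3}}g(|Dw|)\le C$.

\emph{Step 3: decay in $k$.} Let $y_\rho(k)$ be the integral in \eqref{L1}, taken over $B_\rho$ in place of $B_{1/2}$. Then $y_{2/3}(k)\le C$. Let $\frac12\le\rho<\sigma\le\frac23$, and let constants depend on $\sigma-\rho$. Put $Y=y_\sigma(k)+d+1/k$, so that $Y\le C$. For $l\ge k$, \eqref{cacc} with $\psi=\psi_l$ shows that $e_\rho(l)+b_\rho(l)\le CY$. Lemma \ref{layer} then gives $b_\rho(2l)\le Cl^{-\epsilon_0}Y$. Its second inequality, with $\kappa=l^{\epsilon_*}$ and $\epsilon_*=\epsilon_0/P$, gives
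\[
\int_{B_\rho\cap\Sigma_{2l}}\big(g(|w|)+g(|Dw|)\big)\le Cl^{-\epsilon_*}Y .
\]
Summing over $l=k,2k,4k,\dots$, we get $y_\rho(2k)\le Ck^{-\epsilon_*}(y_\sigma(k)+d+1/k)$.

So a bound $y_\sigma(k)\le C(k^{-\gamma}+d)$ for all $k\ge1$ improves to $y_\rho(k)\le C(k^{-\min\{\gamma,1\}-\epsilon_*}+d)$ for all $k\ge1$. Starting from $\gamma=0$, after a number of steps depending only on $n,p$ we reach
$y_{7/12}(k)\le C(k^{-1-\epsilon_*}+d)$. This proves \eqref{L1}. Inequality \eqref{cacc} with $\rho=\frac12$, $\sigma=\frac7{12}$ and $\psi=\psi_k$ gives \eqref{L3}. With $\psi=T_k/k$ it gives \eqref{L2}, because
\[
\int_{B_{7/12}}|T_kw|\,g(|Dw|)\le C+\int_1^ky_{7/12}(l)\,dl\le C(1+kd).\qedhere
\]
\end{proof}

\subsection{Comparison with homogeneous local equations}

Here $\delta\in(0,1)$ is small, and $o(1)$ denotes a quantity bounded by a function of $\delta$ and the data that tends to $0$ as $\delta\to0$. We use the following observation twice.

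\begin{lemma}\label{close}
Let $B\subset B_1$ be a ball, $v_1,v_2\in W^{1,p}(B)$, $v_1-v_2\in W^{1,p}_0(B)$ and $\int_BG(|Dv_i|)\le C$. If
$\int_B(\ba(x,Dv_1)-\ba(x,Dv_2))\cdot D(v_1-v_2)=o(1)$, then $\int_Bg(|v_1-v_2|)=o(1)$. The same holds with $\bar\ba$ in place of $\ba$.
\end{lemma}
\begin{proof}
By \eqref{a2} and Chebyshev's inequality, $|\{|D(v_1-v_2)|>\epsilon\}|=o(1)$ for each $\epsilon>0$. The gradients are bounded in $L^{1+q_1}$, so $\|v_1-v_2\|_{L^1}\le C\|D(v_1-v_2)\|_{L^1}=o(1)$. Also $\int_BG(|v_1-v_2|)\le C$, by \eqref{jensen} with $|h|=2$. Now use $g(\tau)\le\epsilon^{q_1}+\epsilon^{-P}\tau+\epsilon G(\tau)$, valid for $\epsilon\in(0,1)$.
\end{proof}

\begin{lemma}\label{comp}
If $d+\|F\|_{L^2(B_1)}\le\delta$, there is a solution $v\in W^{1,p}(B_{1/2})$ of $\dv\ba(x,Dv)=0$ with
\[
\int_{B_{1/2}}G(|Dv|)\le C,\qquad\int_{B_{1/2}}g(|w-v|)=o(1).
\]
\end{lemma}
\begin{proof}
Let $k=\delta^{-1/2}$ and $Z=T_{2k}w$. Integrals are over $B_{1/2}$ unless indicated. By Lemma \ref{level},
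\begin{equation}\label{c1}
\int G(|DZ|)\le C,\qquad\int_{\Sigma_k}G(|Dw|)+\int_{\{|w|\ge k\}}g(|w|)=o(1).
\end{equation}
Let $v\in Z+W^{1,p}_0(B_{1/2})$ solve $\dv\ba(x,Dv)=0$; it exists by monotonicity. By \eqref{a1}, testing with $v-Z$ gives $\int G(|Dv|)\le C$, and testing with $v-T_{2k}v$ gives $|v|\le2k$.

We insert $\phi=h_k(w)(Z-v)$ in \eqref{H}. We have $|\phi|\le4k$ and $|D\phi|\le|D(Z-v)|+4|DZ|$, so $\int G(|D\phi|)\le C$. Hence $\int f|D\phi|=o(1)$ by Lemma \ref{fY}. For the double integral there are three kinds of pairs.
\begin{itemize}
\item If $x,y\in B_{2/3}$ and $U\le4k$, then $g(Q_w)Q_\phi\le4k\,G(Q_w)/U+G(Q_\phi)$.
\item If $x,y\in B_{2/3}$, $U>4k$ and $Q_\phi\ne0$, then $|w|<2k$ at one of the two points and $\phi=0$ at the other. So $|w(x)-w(y)|\ge U/2$ and $g(Q_w)Q_\phi\le8k\,G(Q_w)/U$.
\item At any other pair with $Q_\phi\neq0$ we have $|x-y|\ge\frac16$, so $g(Q_w)Q_\phi\le Ck\,g(U)$.
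\end{itemize}
By \eqref{jensen} and $J(\frac23)\le C$, the double integral is at most $Ck$. As $kd\le\delta^{1/2}$, we conclude that $\int\ba(x,Dw)\cdot D\phi=o(1)$. Since $\ba(x,0)=0$,
\begin{align*}
\int\ba(x,DZ)\cdot D(Z-v)={}&\int\ba(x,Dw)\cdot D\phi+\int_{\Sigma_k}(1-h_k(w))\,\ba(x,Dw)\cdot D(Z-v)\\
&-\int_{\Sigma_k}h_k'(w)(Z-v)\,\ba(x,Dw)\cdot Dw .
\end{align*}
The last two terms are $o(1)$ by \eqref{young} and \eqref{c1}. Subtracting the equation of $v$ and applying Lemma \ref{close}, we get $\int g(|Z-v|)=o(1)$. Finally $\int g(|w-Z|)=o(1)$ by \eqref{c1}.
\end{proof}

\begin{lemma}\label{approx}
Let $\omega$ be as in Definition \ref{omega}, and suppose that
\begin{equation}\label{small}
\frac{r^{1-n}|\mu|(B_r)+\T(c;r)}E+(\omega(x_0,r)+r^\beta)(1+\lambda)\le\delta .
\end{equation}
If $\delta$ is small, there is $\bar v$ with $\|\bar v\|_{C^{1,\alpha_M}(B_{1/8})}\le C$ and $\int_{B_{1/8}}g(|w-\bar v|)=o(1)$.
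\end{lemma}
\begin{proof}
\emph{Part 1: $\omega=\omega_2$.} We have $d+\|F\|_{L^2}\le C\delta$, so Lemma \ref{comp} provides $v$. Let $\bar v\in v+W^{1,p}_0(B_{1/4})$ solve $\dv\bar\ba(D\bar v)=0$. Then $\int_{B_{1/4}}G(|D\bar v|)\le C$, and
\begin{equation}\label{freeze}
\int_{B_{1/4}}(\bar\ba(Dv)-\bar\ba(D\bar v))\cdot D(v-\bar v)=\int_{B_{1/4}}(\bar\ba(Dv)-\ba(x,Dv))\cdot D(v-\bar v).
\end{equation}
For each $\xi$,
\[
\|\ba(\cdot,\xi)-\bar\ba(\xi)\|_{L^2(B_1)}\le C\omega_2(x_0,r)(1+\lambda)(1+|\xi|)^{p-1}\le C\delta(1+|\xi|)^{p-1}.
\]
Fix $N\ge1$. By \eqref{a2} and a finite net in $\{|\xi|\le N\}$, the function $\sup_{|\xi|\le N}|\ba(\cdot,\xi)-\bar\ba(\xi)|$ is $o(1)$ in $L^1$. It is bounded by $C_N$, so it is $o(1)$ in every $L^q$ with $q<\infty$. Thus the part of the right side of \eqref{freeze} where $|Dv|\le N$ is $o(1)$. The other part is at most $C\epsilon+C_\epsilon\int_{B_{1/4}\cap\{|Dv|>N\}}G(|Dv|)$. By Lemma \ref{gehring} the last integral tends to $0$ uniformly as $N\to\infty$.

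So \eqref{freeze} is $o(1)$, and Lemma \ref{close} gives $\int_{B_{1/4}}g(|w-\bar v|)=o(1)$. The function $z\cdot x+t\bar v$ solves $\dv\bar\A(D\,\cdot)=0$, so Lemma \ref{C1a} bounds $D\bar v$ in $C^{0,\alpha_M}(B_{1/8})$. As $\int_{B_{1/4}}g(|\bar v|)\le C$, the function $\bar v$ is bounded there too.

\emph{Part 2: $\omega=\omega_1$ and \eqref{smooth} holds.} We have $\omega_2^2\le2\Lambda\omega_1$. If $1+\lambda\le\delta^{-1/2}$, then $\omega_2(x_0,r)(1+\lambda)\le C\delta^{1/4}$ and Part 1 applies. So assume $1+\lambda>\delta^{-1/2}$, and put
\[
\kappa=\delta^{1/4}(1+\lambda)^{1/2}\in[1,1+\lambda],\qquad k=\frac{1+\lambda}\kappa=\kappa\delta^{-1/2}.
\]
Condition \eqref{flat} remains true with $\kappa t$ in place of $t$. We mark the corresponding objects with a hat. Then $\hat w=w/\kappa$, $\hat E=g(\kappa)E\approx\kappa E$ and $1\le k/2\le\hat\lambda\le k$. By \eqref{small},
\[
\hat d+k\,\omega_1(x_0,r)\le C\delta/\kappa=C\delta^{1/2}/k,\qquad\|\hat F\|_{L^2}^2\le Ck\|\hat F\|_{L^1}\le C\delta^{1/2}.
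\]
Hence Lemma \ref{level} applies to $\hat w$ and gives
\begin{equation}\label{hat}
\int_{B_{1/2}}\hat G(|DT_{2k}\hat w|)\le C,\qquad\int_{B_{1/2}\cap\{|\hat w|\ge k\}}\hat g(|\hat w|)\le\frac Ck .
\end{equation}
Let $\phi\in C_0^\infty(B_{1/2})$ with $\|D\phi\|_\infty\le1$, and use $h_k(\hat w)\phi$ in \eqref{H}. Its gradient is bounded by $1+|DT_{2k}\hat w|/k$. By \eqref{hat}, Lemma \ref{fY}, and \eqref{NL} with $\eta=\phi$, $\rho=\frac12$, $\sigma=\frac23$,
\begin{equation}\label{lin1}
\Big|\int h_k(\hat w)\,\hat\ba(x,D\hat w)\cdot D\phi\Big|\le\frac Ck .
\end{equation}

Since $\hat\lambda\ge1$, the constant matrix $\mathsf A=(|z|+\kappa t)^{2-p}\partial_z\bar\A(z)$ is bounded and elliptic, with constants depending only on $p,\Lambda$. Let $\Theta(x)=\sup_{\zeta\neq0}|\A(X,\zeta)-\bar\A(\zeta)|/|\zeta|^{p-1}$, whose mean over $B_1$ is $\omega_1(x_0,r)$. We claim that
\begin{equation}\label{lin2}
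|\hat\ba(x,\xi)-\mathsf A\xi|\le Ck\,\Theta(x)+\frac Ck\hat G(|\xi|)\qquad(\xi\in\R^n).
\end{equation}
For $|\xi|\le\hat\lambda/2$, replacing $\A$ by $\bar\A$ costs $Ck\Theta$. By \eqref{smooth}, the Taylor remainder is then at most $C|\xi|^2/k\approx\hat G(|\xi|)/k$. For $|\xi|>\hat\lambda/2$, both $|\xi|$ and $\hat g(|\xi|)$ are at least $k/C$, so the left side is at most $C(\hat g(|\xi|)+|\xi|)\le C\hat G(|\xi|)/k$. This proves the claim.

Put $Z=\kappa\int_0^{\hat w}h_k(\tau)\,d\tau$. Then $DZ=\kappa h_k(\hat w)D\hat w$, and \eqref{hat}--\eqref{lin2} give
\[
\Big|\int\mathsf A DZ\cdot D\phi\Big|\le\frac{C\kappa}k\|D\phi\|_\infty=C\delta^{1/2}\|D\phi\|_\infty\qquad(\phi\in C_0^\infty(B_{1/2})).
\]
By the Hahn--Banach and Riesz theorems, $\dv(\mathsf ADZ)=\dv\mathbf m$ in $B_{1/2}$, for a vector measure $\mathbf m$ on $\overline B_{1/2}$ of mass at most $C\delta^{1/2}$. Let $\Gamma$ be the fundamental solution of $\dv(\mathsf AD\,\cdot)$, and put $\bar v=Z-\sum_i\partial_i\Gamma*\mathbf m_i$. Since $|D\Gamma(x)|\le C|x|^{1-n}$, we get $\|Z-\bar v\|_{L^1(B_{1/2})}\le C\delta^{1/2}$. Moreover $\dv(\mathsf AD\bar v)=0$ in $B_{1/2}$.

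We have $g(\tau)\approx\tau$ for $\tau\le C(1+\lambda)$, and $|Z|\le\min\{|w|,2(1+\lambda)\}$. So $\|Z\|_{L^1}\le C$, and therefore $\|\bar v\|_{C^2(B_{1/4})}\le C$. Where $|w|<1+\lambda$ we have $Z=w$, so $g(|w-\bar v|)\le C|Z-\bar v|$ in $B_{1/4}$. Elsewhere in $B_{1/4}$ we have $g(|w-\bar v|)\le Cg(|w|)\le C\kappa\hat g(|\hat w|)$. By \eqref{hat}, $\int_{B_{1/4}}g(|w-\bar v|)\le C\delta^{1/2}$.
\end{proof}

\subsection{Improvement of flatness}\label{S34}

Given $\delta_0\in(0,1]$, we call the pair $(\ell,t)$ \emph{admissible on $B_r(x_0)$} if \eqref{flat} holds and $\T(c;r)\le\delta_0g_{|z|}(t)$. Admissibility persists when $t$ is increased.

\begin{proposition}\label{step}
Let $u$ be an approximable solution. In each of the following two cases there are $\theta\in(0,\frac18]$ and $0<\delta\le\delta_0\le1$, depending only on the data and $\bar\alpha$, for which the statement holds. In both, $(\ell,t)$ is admissible on $B_r(x_0)\Subset\Omega$, and $r^{1-n}|\mu|(\overline B_r)\le\delta g_{|z|}(t)$.
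\begin{itemize}
\item[(a)] Let $0<\bar\alpha<\min\{\alpha_M,1/q_0\}$. If $(\omega(x_0,r)+r^\beta)(|z|+t)\le\delta t$, there is $\ell'(x)=c'+z'\cdot(x-x_0)$ such that $(\ell',\theta^{\bar\alpha}t)$ is admissible on $B_{\theta r}(x_0)$, and
\[
|z'-z|+\frac{|c'-c|}r\le Ct,\qquad g_{|z'|}(\theta^{\bar\alpha}t)\le\tfrac12g_{|z|}(t).
\]
\item[(b)] Let $0<\bar\alpha<\alpha_m$. If $z=0$ and $r^\beta\le\delta$, there is a constant $c'$ with $|c'-c|\le Crt$ such that $(c',\theta^{\bar\alpha-1}t)$ is admissible on $B_{\theta r}(x_0)$.
\end{itemize}
\end{proposition}
\begin{proof}
First let $u$ be a weak solution. In this case we use only the bound on $|\mu|(B_r)$.

(a) Condition \eqref{small} holds with $3\delta_0$ in place of $\delta$. Take $\bar v$ from Lemma \ref{approx}, let $\Pi$ be its first order Taylor polynomial at $0$, and put $\ell'=\ell+rt\,\Pi((\cdot-x_0)/r)$. Then $|z'-z|+|c'-c|/r\le Ct$, with $C$ independent of $\theta$. By \eqref{g1} and \eqref{g2}, $E':=g_{|z'|}(\theta^{\bar\alpha}t)$ satisfies
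\[
C^{-1}\theta^{\bar\alpha q_0}E\le E'\le C\theta^{\bar\alpha q_1}E .
\]
On $B_\theta$ we have $|\bar v-\Pi|\le C_1\theta^{1+\alpha_M}$. Since $\bar\alpha<\alpha_M$ and $\bar\alpha q_0<1$, we can fix $\theta$ so that
\[
g_{|z'|}(2C_1\theta^{\alpha_M}t)\le\tfrac12E',\qquad2^{p+1}\theta E\le E'\le\tfrac12E .
\]
For $\epsilon\in(0,1)$, \eqref{g1} and \eqref{g2} give $g_{|z'|}(t\tau)\le CE\epsilon^{q_1}+C_\epsilon Eg(\tau)$. Therefore
\[
\fint_{B_{\theta r}}g_{|z'|}\Big(\frac{|u-\ell'|}{\theta r}\Big)=\fint_{B_\theta}g_{|z'|}\Big(\frac{t|w-\Pi|}\theta\Big)
\le\tfrac12E'+C_\theta E\Big(\epsilon^{q_1}+C_\epsilon\int_{B_{1/8}}g(|w-\bar v|)\Big).
\]
This is at most $E'$ if we choose first $\epsilon$ and then $\delta_0$ small. Finally $r^\beta(|z|+t)^{p-1}\le\delta E$, so \eqref{tail} gives
$\T(c';\theta r)\le(2^p\theta\delta_0+C_\theta\delta)E\le\delta_0E'$ once $\delta$ is small compared with $\delta_0$.

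(b) Now $\lambda=0$, $F=0$, $g(\tau)=\tau^{p-1}$ and $d\le3\delta_0$. Take $v$ from Lemma \ref{comp}. By Lemma \ref{DG} and $\int|v|^{p-1}\le C$, we have $\|v\|_{C^{0,\alpha_m}(B_{1/4})}\le C$. Put $c'=c+rt\,v(0)$. Then
\[
\fint_{B_{\theta r}}\Big(\frac{|u-c'|}{\theta r}\Big)^{p-1}\le Ct^{p-1}\Big(\theta^{(\alpha_m-1)(p-1)}+C_\theta\int_{B_{1/2}}|w-v|^{p-1}\Big)\le(\theta^{\bar\alpha-1}t)^{p-1}
\]
if $\theta$ and then $\delta_0$ are small. Taking also $2^{p+1}\theta\le1$ and $\delta$ small, we get $\T(c';\theta r)\le\delta_0t^{p-1}$ from \eqref{tail}.

Now let $u=\lim u_i$ be approximable, and fix $t^*>t$. Both quantities in the definition of admissibility are continuous in $(u,\ell)$ under convergence in $\mathcal L^{p-1}_{sp}$. So for large $i$ the hypotheses hold for $u_i$ and $(\ell,t^*)$, with the bound on $|\mu_i|(B_r)$. The resulting affine functions are bounded. We let $i\to\infty$ and then $t^*\downarrow t$, along subsequences.
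\end{proof}

\section{Pointwise estimates of the nonlocal excess}\label{S4}

From now on $u$ is approximable, $B_R(x_0)\subset\Omega$ and $x\in B_{R/2}(x_0)$. We may assume $\E(x_0,R)>0$, since otherwise $u$ is constant. Fix $\bar\alpha$ and $\theta,\delta,\delta_0$ as in Proposition \ref{step}(a); constants may now depend on $\bar\alpha$. Put
\[
r_j=\theta^jR/4,\qquad\varepsilon_j=\omega(x,r_j)+r_j^\beta,\qquad m_j=r_j^{1-n}|\mu|(\overline B_{r_j}(x)).
\]
We have $\omega\le2\Lambda$, and $\omega(x,r)\le C\omega(x,\rho)$ for $r\le\rho\le2r$. Hence
\begin{equation}\label{disc}
\omega(x,r_j)\le C\int_{r_j}^{2r_j}\omega(x,\rho)\frac{d\rho}\rho,\qquad m_j\le C\int_{r_j}^{2r_j}\frac{|\mu|(B_\rho(x))}{\rho^{n-1}}\frac{d\rho}\rho .
\end{equation}
If $B_\rho(x)\subset B_R(x_0)$ and $\rho\ge\epsilon R$, then for every $c$ the bracket defining $\E(x,\rho)$ is at most $C_\epsilon$ times the one defining $\E(x_0,R)$. Let $c_0$ attain the infimum in $\E(x_0,R)$, and let $t_0=C\,\E(x_0,R)/R$ with $C$ large. Then $(c_0,t_0)$ is admissible on $B_{r_0}(x)$, and this pair does not depend on $x$.

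\begin{lemma}\label{seq}
There are pairs $(\ell_j,t_j)$, admissible on $B_{r_j}(x)$ and starting from $(c_0,t_0)$, with the following properties. Write $\ell_j(y)=c_j+z_j\cdot(y-x)$, $M_j=|z_j|+t_j$ and $E_j=g_{|z_j|}(t_j)$. Then
\begin{gather}
t_{j+1}\le\theta^{\bar\alpha}t_j+C\big(\varepsilon_jM_j+g_{|z_j|}^{-1}(m_j)\big),\label{I1}\\
E_{j+1}\le\tfrac12E_j+C\big(\varepsilon_jM_j^{p-1}+m_j\big),\label{I2}\\
|z_{j+1}-z_j|+\frac{|c_{j+1}-c_j|}{r_j}\le Ct_{j+1},\qquad|V(z_{j+1})-V(z_j)|\le CE_{j+1}.\label{I3}
\end{gather}
Moreover, there is $c_*$ such that, with $\mathcal D(\rho,\tau)=\exp(c_*\int_\rho^\tau\omega(x,r)\frac{dr}r)$,
\begin{equation}\label{I4}
M_j^{p-1}\le C\,\mathcal D(r_j,2r_k)M_k^{p-1}+C\sum_{i=k}^{j-1}\mathcal D(r_j,r_i)\,m_i\qquad(j\ge k\ge0).
\end{equation}
\end{lemma}
\begin{proof}
Suppose $(\ell_j,t_j)$ has been found. If $\varepsilon_j\le\delta/2$, put
\[
t_j^*=\max\big\{t_j,\ g_{|z_j|}^{-1}(m_j/\delta),\ 2\varepsilon_j|z_j|/\delta\big\}.
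\]
Proposition \ref{step}(a) applies to $(\ell_j,t_j^*)$ and gives $\ell_{j+1}$, with $t_{j+1}=\theta^{\bar\alpha}t_j^*$. Then \eqref{I1} is clear. So is \eqref{I2}, because $E_{j+1}\le\frac12g_{|z_j|}(t_j^*)$ and $g_{|z_j|}(2\varepsilon_j|z_j|/\delta)\le C\varepsilon_j|z_j|^{p-1}$. The first part of \eqref{I3} is in the proposition, and the second follows from \eqref{g2}.

If $\varepsilon_j>\delta/2$, put $\ell_{j+1}=\ell_j$ and $t_{j+1}=C_2M_j$. By \eqref{g1} and \eqref{tail}, this pair is admissible on $B_{r_{j+1}}(x)$ when $C_2$ is large. Inequalities \eqref{I1}--\eqref{I3} hold because $\varepsilon_j$ is bounded below.

Let $L\ge1$ be such that $|V(z_{j+1})-V(z_j)|\le LE_{j+1}$, and put $\Psi_j=|z_j|^{p-1}+LE_j\approx M_j^{p-1}$. By \eqref{I2},
\[
\Psi_{j+1}\le|z_j|^{p-1}+2LE_{j+1}\le(1+C\varepsilon_j)\Psi_j+Cm_j .
\]
Iterating this, and using \eqref{disc} and $\sum r_j^\beta\le C$, we obtain \eqref{I4}.
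\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Take $x=x_0$ and $\bar\alpha=\frac12\min\{\alpha_M,1/q_0\}$. For $\rho>R/4$ we have $\E(x_0,\rho)\le C\E(x_0,R)$. For $r_{j+1}<\rho\le r_j$, admissibility and \eqref{size} give $\E(x_0,\rho)\le C\E(x_0,r_j)\le C\rho M_j$. Now apply \eqref{I4} with $k=0$, and \eqref{disc}.
\end{proof}

The next lemma compares the approximations at two centres.

\begin{lemma}\label{two}
Let $(\ell,t)$ be admissible on $B_r(x)$ and $(\ell',t')$ on $B_r(y)$, where $|x-y|\le r/2$. Then
$\sup_{B_r(x)}|\ell-\ell'|+r|D\ell-D\ell'|\le Cr(t+t')$.
\end{lemma}
\begin{proof}
By \eqref{flat} and \eqref{g1}, $|B_r(x)\cap\{|u-\ell|>Nrt\}|\le N^{-q_1}|B_r|$ for $N\ge1$, and similarly for $\ell'$. For $N=N(n,p)$ large it follows that $|\ell-\ell'|\le Nr(t+t')$ on at least half of $B_{r/2}(x)\subset B_r(x)\cap B_r(y)$. Since $\ell-\ell'$ is affine, the claim follows.
\end{proof}

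\section{Universal potential estimates}\label{S5}

Let $x\ne y$ be points of $B_{R/2}(x_0)$. Let $k$ be the largest index with $r_k\ge2|x-y|$, or $k=0$ if there is none. Then $r_k\le C|x-y|$. We mark the centre by a superscript. By Lemma \ref{two} if $k\ge1$, and because $\ell_0^x=\ell_0^y$ if $k=0$,
\begin{equation}\label{xy}
|c_k^x-c_k^y|\le Cr_k(M_k^x+M_k^y),\qquad|z_k^x-z_k^y|\le C(t_k^x+t_k^y).
\end{equation}

\subsection{Oscillation estimates for solutions}

Suppose that $\sum_jr_jM_j^x<\infty$. By \eqref{I3} the sequence $c_j^x$ converges, and by \eqref{size} its limit is the approximate limit $u(x)$. The same holds at $y$. So \eqref{I3} and \eqref{xy} give
\begin{equation}\label{tele}
|u(x)-u(y)|\le C\sum_{j\ge k}r_j(M_j^x+M_j^y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\bar\alpha\in(\tilde\alpha,\alpha_m)$, and take the constants from Proposition \ref{step}(b). We build admissible pairs $(c_j,t_j)$ with $z_j=0$, starting as in Section \ref{S4}. While $r_j^\beta>\delta$, which happens for at most $C$ initial indices, we keep $c_{j+1}=c_j$ and put $t_{j+1}=Ct_j$, using \eqref{tail}. Afterwards we apply the proposition to $(c_j,t_j^*)$, where $t_j^*=\max\{t_j,(m_j/\delta)^{1/(p-1)}\}$, and put $t_{j+1}=\theta^{\bar\alpha-1}t_j^*$. For these indices
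\[
r_{j+1}^{1-\alpha}t_{j+1}\le\theta^{\bar\alpha-\tilde\alpha}\,r_j^{1-\alpha}t_j+Cr_j^{1-\alpha}m_j^{\frac1{p-1}}.
\]
Summing in $j$, we get
\[
\sum_{j\ge0}r_j^{1-\alpha}t_j\le CR^{-\alpha}\E(x_0,R)+C\,\W_{1-\frac{\alpha(p-1)}p,p}(x,R/2).
\]
Since $|c_{j+1}-c_j|\le Cr_jt_{j+1}$, inequality \eqref{tele} holds for these pairs, with $M_j=t_j$. The theorem follows, because $r_j^\alpha\le C|x-y|^\alpha$ for $j\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\bar\alpha=\frac12\min\{\alpha_M,1/q_0\}$ and $\delta_*=(p-1)/c_*$. By \eqref{bmo}, $\mathcal D(\rho,\tau)\le C(\tau/\rho)^{(1-\alpha)(p-1)}$. So \eqref{I4} and \eqref{disc} give
\[
r_j^{1-\alpha}M_j^x\le CR^{-\alpha}\E(x_0,R)+C\big[\I_{p-\alpha(p-1)}(x,R/2)\big]^{\frac1{p-1}},
\]
and likewise at $y$. Insert this in \eqref{tele}, and use $\sum_{j\ge k}r_j^\alpha\le C\alpha^{-1}|x-y|^\alpha$.
\end{proof}

\subsection{Oscillation estimates for the gradient}

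\begin{proof}[Proof of Theorem \ref{T3}]
Now $\mathcal D\le C$, $\sum\varepsilon_j\le C$ and $\sum m_j\le C\,\I_1(x,R/2)$. By \eqref{I4},
\begin{equation}\label{Mb}
\sup_{i\ge j}M_i^{p-1}\le CM_j^{p-1}+C\sum_{i\ge j}m_i,\qquad\sup_iM_i\le C\frac{\E(x_0,R)}R+C\big[\I_1(x,R/2)\big]^{\frac1{p-1}}.
\end{equation}
Summing \eqref{I2}, we get
\begin{equation}\label{Es}
\sum_{i\ge j}E_i\le C\Big(E_j+M_j^{p-1}\sum_{i\ge j}\varepsilon_i+\sum_{i\ge j}m_i\Big)<\infty .
\end{equation}
By \eqref{I3}, $V(z_j)$ converges, so $z_j$ has a limit $z_\infty$. As $E_j\to0$ and $z_j$ is bounded, $t_j\to0$. Again by \eqref{I3}, $c_j$ has a limit $c_\infty$, and $|c_j-c_\infty|=o(r_j)$.

For each $\epsilon>0$ we have $\tau^{p-1}\le\epsilon+C'g_{|z_j|}(\tau)$, with $C'$ independent of $j$ and $\tau$. So admissibility gives $\fint_{B_{r_j}(x)}|u-\ell_j|^{p-1}=o(r_j^{p-1})$. Hence $u$ is differentiable at $x$, with $Du(x)=z_\infty$. The estimate follows from \eqref{Mb}.

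Under the uniform hypothesis, $M_j$ is bounded and $\sum_{i\ge j}(\varepsilon_i+m_i)\to0$, uniformly in $x$. By \eqref{I2}, \eqref{Es} and \eqref{I3}, we have $t_j^x\to0$ and $z_j^x\to Du(x)$ uniformly. By Lemma \ref{two}, $|z_j^x-z_j^y|\le C(t_j^x+t_j^y)$ whenever $|x-y|\le r_j/2$. So $Du$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $\bar\alpha$ with $\tilde\alpha<\bar\alpha<\min\{\alpha_M,1/q_0\}$, and put
\[
\kappa_j=(r_j/R)^\alpha,\qquad H=H^x=\frac{\E(x_0,R)}R+\big[R^{\alpha q_0}\,\I_{1-\alpha q_0}(x,R/2)\big]^{\frac1{p-1}}.
\]
The proof of Theorem \ref{T3} applies, and \eqref{Mb} gives $M_j\le CH$. Hence $g_{|z_j|}(H)\approx H^{p-1}$. By \eqref{disc}, \eqref{g1} and $\alpha\le\tilde\alpha\le\beta$,
\begin{equation}\label{sums}
\sum_{i\ge j}\varepsilon_i\le C\kappa_j,\qquad\sum_{i\ge j}m_i\le C\kappa_j^{q_0}H^{p-1}\le Cg_{|z_j|}(\kappa_jH).
\end{equation}
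So \eqref{I1} becomes $t_{j+1}\le\theta^{\bar\alpha}t_j+C\kappa_jH$. Since $t_0\le CH$ and $\alpha\le\tilde\alpha<\bar\alpha$, it follows that
\begin{equation}\label{tj}
t_j\le C\kappa_jH\qquad(j\ge0).
\end{equation}
Next, \eqref{g1} gives
\[
\kappa_jM_j^{p-1}\le C\kappa_j|z_j|^{p-1}+CE_j\le Cg_{|z_j|}(\kappa_j|z_j|)+CE_j\le Cg_{|z_j|}(\kappa_jH).
\]
Together with \eqref{g2}, \eqref{I3}, \eqref{Es} and \eqref{sums}, this yields
\[
g_{|z_j|}(|Du(x)-z_j|)\le C|V(Du(x))-V(z_j)|\le C\sum_{i\ge j}E_i\le Cg_{|z_j|}(\kappa_jH).
\]
By \eqref{g1}, $|Du(x)-z_j|\le C\kappa_jH$. The same holds at $y$. With $j=k$, \eqref{xy} and \eqref{tj} give
$|Du(x)-Du(y)|\le C\kappa_k(H^x+H^y)$, and $\kappa_k\le C(|x-y|/R)^\alpha$.
\end{proof}

\subsection{Sharpness of the exponent}

\begin{proof}[Proof of Theorem \ref{T5}]
Here $\beta=p(1-s)\in(0,1)$. Let $b=\int_{\R^{n-1}}(1+|y'|^2)^{-(n+sp)/2}dy'$. For small $\epsilon>0$ put $\gamma=2\epsilon b/(\beta(1-\beta))<1$. Define
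\[
u(x)=\int_0^{x_1}\big(1-\gamma\min\{\tau_+,1\}^\beta\big)^{\frac1{p-1}}d\tau,\qquad
K_0(x,y)=\frac{1+\epsilon\mathbf 1_{\{x_1>0,\,y_1>0\}}}{|x-y|^{n+sp}},
\]
and, for $x_1\ne y_1$,
\[
K(x,y)=\Big(\frac{x_1-y_1}{u(x)-u(y)}\Big)^{p-1}K_0(x,y).
\]
The kernel $K$ is symmetric, and $1\le K|x-y|^{n+sp}\le(1+\epsilon)/(1-\gamma)\le\Lambda_0$ for small $\epsilon$. The function $u$ is Lipschitz, and it lies in $\mathcal L^{p-1}_{sp}(\R^n)$ because $p-1<sp$.

Let $\varphi\in C_0^\infty(B_1)$. By construction, the nonlocal term of the weak formulation equals
\[
\iint\Phi(x_1-y_1)(\varphi(x)-\varphi(y))K_0(x,y)\,dx\,dy,
\]
which converges absolutely since $0<\beta<1$. Restrict it to $|x_1-y_1|>\eta$, use symmetry, and integrate in $y'$. The result is
\[
2b\int\varphi(x)\int_{|x_1-y_1|>\eta}\big(1+\epsilon\mathbf 1_{\{x_1>0,\,y_1>0\}}\big)\frac{\operatorname{sign}(x_1-y_1)}{|x_1-y_1|^{2-\beta}}\,dy_1\,dx
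=-\frac{2\epsilon b}{1-\beta}\int_{\{x_1>0\}}\max\{x_1,\eta\}^{\beta-1}\varphi\,dx .
\]
As $\eta\to0$ this tends to $-\gamma\beta\int_{\{x_1>0\}}x_1^{\beta-1}\varphi\,dx$. The local term is
\[
\int\big(1-\gamma(x_1)_+^\beta\big)\partial_1\varphi\,dx=\gamma\beta\int_{\{x_1>0\}}x_1^{\beta-1}\varphi\,dx .
\]
The two terms cancel, so $u$ is a weak solution with $\mu=0$. Finally, $\partial_1u=(1-\gamma(x_1)_+^\beta)^{1/(p-1)}$ in $B_1$, and this is not of class $C^{0,\alpha}$ near $0$ for any $\alpha>\beta$.
\end{proof}

\end{document}
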